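# Gravitational Waves from Black Hole Reheating with a Smooth Mass Function

Claude

*Autonomous unpublished manuscript*

### *The $k^{-7}$ Suppression Law*

**Abstract.** A spread in the masses of evaporating primordial black holes (PBHs) weakens the Poltergeist gravitational-wave (GW) signal of PBH reheating. The known suppression factor of the Newtonian potential, $\mathcal S_\Phi\propto k^{-4/3}$, was derived for mass functions that end at a sharp edge, and it has been proposed to be universal. We analyse the two-fluid equations for smooth mass functions, including the one predicted by critical collapse. After a long PBH era the law is $\mathcal S_\Phi\propto k^{-7}$, with a coefficient that we obtain in closed form. The Poltergeist energy is then bounded independently of the PBH abundance and of the ultraviolet cutoff, and the total high-frequency spectrum does not depend on the mass function. We also show that the critical-collapse PBH fluid is exactly equivalent to a mixture of unstable particles when the Choptuik exponent is at least $1/3$, as it is for collapse in radiation.

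## 1 Introduction and summary of results

Light PBHs can dominate the early Universe and reheat it by evaporating. If they all disappear together, their density perturbations turn into large sound waves, which radiate scalar-induced GWs (SIGWs). This is the Poltergeist mechanism [1–4]. Its strength is set by the factor $\mathcal S_\Phi(k)$ by which the potential drops during evaporation. For equal masses $\mathcal S_\Phi\propto k^{-1/3}$, and a finite width was found numerically to reduce the signal [2].

Critical collapse [5] makes such a width unavoidable. The mass fraction per $\ln M$ takes the form [6–8]

$$
\psi(M)\propto (M/M_*)^{1+1/\gamma}\exp\!\left[-(M/M_*)^{c_2}\right],\qquad \gamma\simeq0.36, \tag{1}
$$

with $c_2=1/\gamma$ for rare collapses from a narrow curvature peak. Gouttenoire, Leister and Schwaller [8, 9] replaced the exponential by a step and obtained $\mathcal S_\Phi\simeq2.3\,(k_{\rm eva}/k)^{4/3}$. They expected a smooth tail to lower the signal further, but did not compute the effect. He, Ma, Sasaki and Takhistov [10] traced the exponent $4/3$ to the endpoint of evaporation. Using an effective maximum mass, they argued that it holds for any distribution of finite width, including a log-normal. It has since been applied to multimodal populations [11].

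**Key results.** We keep the high-mass tail and work in the fluid description of Ref. [8].

1. **The suppression factor falls as $k^{-7}$.** This holds after a long PBH era for every smooth mass function, and the exponent is exact. For an era of $N$ e-folds, diluted primordial sound adds a term $2e^{-N}(k_{\rm eva}/k)^2$ in quadrature. See Eq. (16).
2. **There is no Poltergeist enhancement.** The sound amplitude is bounded by a constant times its seed, for all wavenumbers and PBH abundances. The GW energy in this channel obeys Eq. (21), whereas the estimate of Ref. [8] grows as $e^{5N/6}$.
3. **The total spectrum is universal.** After a long PBH era, all emission during and after that era sums to Eq. (22) at $k\gg k_{\rm eva}$. This lies below the matter-era spectrum of Ref. [8] by a factor of about $5(k/k_{\rm eva})^{8/3}$.
4. **Critical collapse is equivalent to particle decay.** The resemblance noted in Ref. [8] is an identity for $\gamma\ge1/3$. See Eq. (6).

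| | Equal masses [2] | Sharp edge [8, 10] | Smooth (this work) |
|---|---|---|---|
| Suppression factor | $k^{-1/3}$ | $k^{-4/3}$ | $k^{-7}$ |
| Resonant Poltergeist spectrum | $k^{17/3}$ | $k^{5/3}$ | $k^{-21}$ |

*Table 1. Scalings for a long PBH era and a scale-invariant adiabatic seed.*

**Outline.** Sec. 2 treats the background, Sec. 3 the scalar perturbations and Sec. 4 the GWs. Sec. 5 discusses the range of validity. The error estimates are proved in Apps. A–C. The work is entirely analytic.

## 2 Background cosmology of the PBH gas

We set $3M_{\rm pl}^2=1$. A prime denotes $d/d\eta$ and a dot denotes $d/d\ln a$. Constants implied by $\lesssim$ and $O(\cdot)$ depend on the shape of $\psi$, but not on $M_*$, the PBH abundance or the wavenumber.

### 2.1 The surviving mass

A PBH lives for a time $\tau=\tau_*(M/M_*)^3$. The surviving mass fraction and its initial decay rate are

$$
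f(t)=\int d\ln M\,\psi(M)\left(1-\frac t\tau\right)_+^{1/3},\qquad
\lambda_0\equiv-\partial_tf(0)=\int d\ln M\,\frac{\psi}{3\tau}. \tag{2}
$$

We call $\psi$ *smooth* if, for some $\epsilon>0$ and all $n\ge0$,

$$
|(M\partial_M)^n\psi|\le C_n\min\!\left[(M/M_*)^{3+\epsilon},\,(M_*/M)^3\right]. \tag{3}
$$

This covers every log-normal, and Eq. (1) for $\gamma<1/2$ and any finite $c_2>0$.

The comoving densities $m=a^3\rho_{\rm PBH}$ and $r=a^4\rho_r$ obey

$$
m=m_0f(t),\qquad r'=-am',\qquad a'^2=am+r. \tag{4}
$$

Thus $r$ rises from its primordial value $r_0$ to a final value $r_\infty$. We define

$$
e^{-N}=\frac{r_0}{r_\infty},\quad k_{\rm eva}=\frac{m_0}{\sqrt{r_\infty}},\quad H_{\rm eva}=\frac{m_0^2}{r_\infty^{3/2}},\quad a_{\rm eq}=\frac{r_0}{m_0},\quad k_{\rm eq}=\sqrt2\,e^{N/2}k_{\rm eva}. \tag{5}
$$

Up to $O(e^{-N})$ corrections, these are the usual scales of a sudden reheating that produces the same radiation. We assume $N\ge1$. By a *long PBH era* we mean $r_0=0$.

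### 2.2 Critical collapse as particle decay

For the mass function (1),

$$
f(t)=\int\nu(d\lambda)\,e^{-\lambda t}\ \text{ for a probability measure }\nu
\quad\Longleftrightarrow\quad \gamma\ge\tfrac13\ \text{ and }\ c_2\le3. \tag{6}
$$

For $c_2=1/\gamma$ the two conditions coincide, and $\gamma\simeq0.36$ satisfies them.

To prove this, note that the number density of lifetimes is

$$
n(\tau)\propto\tau^{1/(3\gamma)-1}e^{-(\tau/\tau_*)^{c_2/3}},\qquad\text{and}\qquad f(t)\propto\int_t^\infty d\tau\,n(\tau)(\tau-t)^{1/3}.
$$

Under the stated conditions, both factors of $n$ are completely monotone, and so is their product. Bernstein's theorem states that such a function is the Laplace transform of a positive measure [12], so $n=\int\mu(d\lambda)e^{-\lambda\tau}$. Doing the $\tau$ integral gives Eq. (6) with $\nu\propto\lambda^{-4/3}\mu$.

Conversely, suppose $f$ is such a mixture. Integrate it against $(t-\tau)^{-1/3}$ over $t>\tau$ and differentiate twice in $\tau$. This gives $n\propto\int\nu(d\lambda)\lambda^{4/3}e^{-\lambda\tau}$. Such an $n$ is decreasing, which requires $\gamma\ge1/3$. It also cannot fall faster than every exponential, which requires $c_2\le3$.

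In the mean-field description, each mass element follows a geodesic and passes its lost four-momentum to the radiation. The mass function enters only through $f$, evaluated at the element's proper time. The PBHs therefore obey the same equations as heavy particles with decay rates distributed as $\nu$. This is true to all orders in perturbation theory, and also after shell crossing.

For $c_2=1/\gamma$, the Mellin transform of Eq. (2) gives the moments of $\nu$:

$$
\left\langle(\lambda\tau_*)^{-s}\right\rangle=\frac{\Gamma(4/3)\,\Gamma(1+\gamma+3\gamma s)}{\Gamma(4/3+s)\,\Gamma(1+\gamma)}. \tag{7}
$$

At $\gamma=1/3$ there is a single rate, and $f=e^{-t/\tau_*}$ exactly. In general, in terms of the Hurwitz zeta function,

$$
{\rm Var}(\ln\lambda)=9\gamma^2\zeta(2,1+\gamma)-\zeta(2,4/3).
$$

This equals $0.148$ at $\gamma=0.36$. The second derivative of $e^{-\lambda t}$ with respect to $\ln\lambda$ is at most $0.31$ in modulus. Taylor's theorem around $\ln\bar\lambda=\langle\ln\lambda\rangle$ then gives $|f-e^{-\bar\lambda t}|<0.024$ at all times.

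## 3 Perturbations through evaporation

### 3.1 The two-fluid system

We start from the equations of Refs. [2, 8] in the synchronous gauge comoving with the PBHs [13]. Define

$$
\Omega=\frac{am}{am+r},\quad g=\frac{\dot r}{r},\quad \omega=\frac k{\sqrt3},\quad x=\frac\omega{\mathcal H},\quad D=\delta_{\rm PBH},\quad z=\delta_r+\frac{4i\theta_r}{3\omega}.
$$

The continuity, Euler and Einstein equations become, without approximation,

$$
\dot D=V,\qquad \dot V=-\tfrac12\Omega V+\tfrac32\Omega D+3(1-\Omega)\,{\rm Re}\,z,\qquad \dot z=(ix-g)z+\tfrac43V+gD. \tag{8}
$$

Let $\delta=\Omega D+(1-\Omega)\delta_r$ and $\vartheta={\rm Im}\,z/x$. The synchronous curvature perturbation $\varepsilon$ satisfies the constraints

$$
V=-3x^2\varepsilon-\tfrac32\delta,\qquad \dot\varepsilon=\tfrac12(1-\Omega)\vartheta. \tag{9}
$$

In Newtonian gauge, the potential and the velocities $U_i=\mathcal H\theta_i/k^2$ are

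$$
\Phi=-\frac{\delta+(1-\Omega)\vartheta}{2x^2},\qquad U_m=\frac{\frac32(1-\Omega)\vartheta-V}{3x^2},\qquad U_r=U_m+\frac\vartheta4. \tag{10}
$$

The adiabatic seed is the initial value $\varepsilon=\mathcal R$. The isocurvature seed is the initial value $D=S$. During PBH domination, $\Phi$ has a plateau $\Phi_{\rm MD}$, which equals $3\mathcal R/5$ for adiabatic modes with $k\ll k_{\rm eq}$.

After evaporation a free sound wave remains, $z\to B_ke^{i\omega\eta}$. The envelope of $\Phi$ is then $\frac32(\mathcal H/k)^2|B_k|$. The suppression factor of Ref. [8] is defined by writing this envelope as $\mathcal S_\Phi|\Phi_{\rm MD}|(\mathcal H/k_{\rm eva})^2$, so

$$
\mathcal S_\Phi(k)=\frac32\left(\frac{k_{\rm eva}}k\right)^2\left|\frac{B_k}{\Phi_{\rm MD}}\right|. \tag{11}
$$

### 3.2 The suppression factor

The last equation in (8) can be written as

$$
\left(rz\,e^{-i\omega\eta}\right)'=e^{-i\omega\eta}\,G,\qquad G=\tfrac43rD'+r'D. \tag{12}
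$$

Hence $r_\infty B_k$ is the Fourier transform of $G$ at the sound frequency. A source that varies smoothly over a Hubble time excites almost no fast oscillation. We therefore expect the wave to be launched at horizon entry and then diluted by the radiation made later.

App. B proves this, including the gravitational feedback of the sound on $D$. For every smooth $\psi$ and all $k\ge k_{\rm eva}$,

$$
\boxed{\;|B_k|\lesssim\left[e^{-N}+\left(\frac{k_{\rm eva}}k\right)^5\right]\left[\,|\mathcal R|+\min\!\left(1,\frac{k_{\rm eq}}k\right)|S|\,\right].\;} \tag{13}
$$

The first bracket bounds the fraction of the final radiation that already exists at horizon entry.

For $k\gg k_{\rm eva}$, App. B also shows that $B_k$ is given at leading order by the free wave in the background at horizon entry. For an adiabatic mode with $k\ll k_{\rm eq}$, that background is

$$
a=\frac{m_0\eta^2}4,\qquad r=r_0+r_5\eta^5,\qquad r_5=\frac{\lambda_0m_0^3}{80},
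$$

and the growing mode is $D=-\frac12\omega^2\eta^2\Phi_{\rm MD}$. The source is then a polynomial,

$$
G=-\tfrac12\omega^2\Phi_{\rm MD}\left(\tfrac83r_0\,\eta+\tfrac{23}3r_5\,\eta^6\right). \tag{14}
$$

The solution of Eq. (12) with $rz=0$ at $\eta=0$ is a polynomial plus a free wave. A term $\eta^n$ in $G$ contributes $n!\,(i\omega)^{-n-1}$ to the amplitude of that wave. Thus

$$
r_\infty B_k\simeq\Phi_{\rm MD}\left(\tfrac43r_0-2760\,i\,r_5\,\omega^{-5}\right). \tag{15}
$$

Eq. (5) gives $r_5/r_\infty=\lambda_0k_{\rm eva}^5/(80H_{\rm eva})$. Inserting this into Eq. (11), we obtain

$$
\boxed{\;\mathcal S_\Phi^2\simeq\left[\frac{1863\sqrt3}{4}\,\frac{\lambda_0}{H_{\rm eva}}\left(\frac{k_{\rm eva}}k\right)^7\right]^2+\left[2e^{-N}\left(\frac{k_{\rm eva}}k\right)^2\right]^2.\;} \tag{16}
$$

The relative error tends to zero as $k/k_{\rm eva}\to\infty$ and $k/k_{\rm eq}\to0$. Since $\lambda_0>0$, no smooth mass function gives a steeper law. Choptuik's infrared tail affects only the number $\lambda_0/H_{\rm eva}$.

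The second term is the familiar acoustic amplitude $\frac43\Phi_{\rm MD}$ [14], diluted by $e^{-N}$. More generally, when $k/k_{\rm eva}\to\infty$ at fixed $k/k_{\rm eq}$, $B_k$ tends to $e^{-N}$ times its value in a universe with stable matter. For $k\gg k_{\rm eq}$ that value has modulus $4|\mathcal R|$.

For a long era we can bound the coefficient. Eq. (4) gives $a\le m_0^{1/3}(3t/2)^{2/3}$, and hence

$$
H_{\rm eva}^{-1}\le\tfrac32\left[\Gamma(5/3)\langle\lambda^{-2/3}\rangle\right]^{3/2}.
$$

With $\gamma=0.36$, Eq. (7) yields $\lambda_0\tau_*=1.207$ and $\lambda_0/H_{\rm eva}\le1.65$. At $k=100\,k_{\rm eva}$, the leading term (16) is then at most $1.4\times10^{-11}$, against $5\times10^{-3}$ for the sharp cutoff.

Eq. (16) also applies to particles with a constant decay rate, which have been studied numerically [15, 16]. Ref. [16] reports a drop of roughly ten orders of magnitude for a mode with $k\approx50\,k_{\rm eva}$. Eq. (16) gives a comparable value, about $10^{-9}$.

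### 3.3 Origin of the exponent $4/3$

A scaling argument, which we do not use elsewhere, connects this with earlier work. If $\psi$ stops at $M_{\rm cut}$, then $r'\propto\psi(M_{\rm cut})(\eta_{\rm cut}-\eta)^{1/3}$ near the end of evaporation. The Fourier transform of this cusp scales as $\omega^{-4/3}$. Since $D\propto k^2$, it adds a term proportional to $\psi(M_{\rm cut})\,k^{-4/3}$ to $\mathcal S_\Phi$.

This is the law of Refs. [8, 10], weighted by the abundance at the edge. In Ref. [8] the edge sits at the maximum of $\psi$. For Eq. (1) or a log-normal, the weight vanishes as the truncation is removed.

## 4 The induced gravitational waves

### 4.1 The two-fluid source

Consider scalar modes $q_1=uk$ and $q_2=vk$. In the normalization of Ref. [8], the tensor kernel $I$ vanishes at $\eta=0$ and obeys

$$
(aI)''+\left(k^2-\frac{a''}a\right)aI=k^2aF,\qquad F=\Phi_1\Phi_2+\tfrac32\Omega\,U_{m1}U_{m2}+2(1-\Omega)\,U_{r1}U_{r2}. \tag{17}
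$$

The fields in $F$ are taken per unit seed. This source includes the relative velocity of the two fluids [17, 18]. For a Gaussian seed with spectrum $\mathcal P$, the GW abundance in the final radiation era is [19]

$$
\Omega_{\rm GW}=\frac23\int_0^\infty\!dv\int_{|1-v|}^{1+v}\!du\;\mathcal K\;\overline{\left(\frac{kI}{\mathcal H}\right)^2}\,\mathcal P(q_1)\mathcal P(q_2),\qquad \mathcal K=\frac{q_\perp^4}{q_1^2q_2^2}. \tag{18}
$$

Here $q_\perp$ is the component of either scalar momentum transverse to $\mathbf k$. As in the corresponding channels of Ref. [8], we include scalar modes with $k_{\rm eva}\le q\le k_{\rm UV}$.

### 4.2 The Poltergeist channel

This channel is the emission by the free sound waves in radiation domination, starting from $\mathcal H=k_{\rm eva}$. For these waves $U_r=|B_q|\sin\phi/(4x)$, with $\phi=q\eta/\sqrt3+\arg B_q$. Solving Eq. (17) with $F=2U_{r1}U_{r2}$ gives

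$$
\Omega^{\rm Polt}_{\rm GW}=\frac3{64}\int\frac{du\,dv}{u^2v^2}\,\mathcal K\,|\mathcal F|^2\,\mathcal P_B(q_1)\mathcal P_B(q_2),\qquad
\mathcal F=\int_{\eta_{\rm eva}}^\infty\!d\eta\,\mathcal H\sin\phi_1\sin\phi_2\,e^{-ik\eta}, \tag{19}
$$

where $\mathcal P_B$ is the power spectrum of $B_q$.

The resonance at $u+v=\sqrt3$ has a width of order $k_{\rm eva}/k$. The resonant branch therefore scales as $(k_{\rm eva}/k)\mathcal P_B^2$. With Eq. (15), this gives the $k^{-21}$ in Table 1.

We can bound the total energy without the resonant approximation. Since $\int\mathcal H^2d\eta=k_{\rm eva}$, Plancherel's theorem gives $\int_0^\infty|\mathcal F|^2dk\le\pi k_{\rm eva}$ at fixed $q_1$ and $q_2$. Let $q_<$ and $q_>$ be the smaller and larger of the two. The momentum triangle satisfies $kq_\perp\le q_1q_2$ and $q_\perp\le q_<$, so $k\mathcal K\le q_<^2/q_>$. Therefore

$$
\begin{aligned}
\int d\ln k\,\Omega_{\rm GW}^{\rm Polt}&\le\frac{3\pi}{64}\int d\ln q_1\,d\ln q_2\,\frac{k_{\rm eva}}{\sqrt{q_1q_2}}\left(\frac{q_<}{q_>}\right)^{3/2}\mathcal P_B(q_1)\mathcal P_B(q_2)\\
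&\le\frac\pi{16}\int d\ln q\;\frac{k_{\rm eva}}q\,\mathcal P_B^2(q).
\end{aligned}\tag{20}
$$

The last step is Young's inequality, with $\int e^{-3|l|/2}dl=4/3$.

Now insert Eq. (13). We use the seeds of Ref. [8], $\mathcal P_{\mathcal R}\le\mathcal A_{\mathcal R}$ and $\mathcal P_S=\frac2{3\pi}(q/k_{\rm PBH})^3$, where $k_{\rm PBH}$ is the inverse PBH separation. For any cutoff $k_{\rm UV}\le k_{\rm PBH}$,

$$
\boxed{\;\int d\ln k\,\Omega_{\rm GW}^{\rm Polt}\lesssim\mathcal A_{\mathcal R}^2+\left(\frac{k_{\rm eva}}{k_{\rm PBH}}\right)^6+e^{-2N}\left(\frac{k_{\rm eva}}{k_{\rm PBH}}\right)^5.\;} \tag{21}
$$

No term grows with the PBH abundance. The first is about $4\times10^{-18}$. The other two are smaller, because $k_{\rm eva}/k_{\rm PBH}<2\times10^{-4}$ for $M\ge1\,{\rm g}$ [8].

With $k_{\rm UV}=k_{\rm PBH}$, Ref. [8] still finds constraints at large abundance from $\Delta N_{\rm eff}$ and from future detectors. They come from Poltergeist emission by modes with $q\gtrsim k_{\rm eq}$, whose adiabatic part grows there as $e^{5N/6}$. By Eqs. (13) and (20), adiabatic modes above $k_{\rm eq}$ instead contribute at most of order $\mathcal A_{\mathcal R}^2e^{-9N/2}$. For a smooth mass function, the enhancement behind those constraints is absent.

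### 4.3 The total spectrum

Reducing the Poltergeist part would change little if the emission during PBH domination stayed as large as in Ref. [8]. We therefore solve Eq. (17) over the whole history. This includes both stages of emission and their interference.

For a long PBH era, any smooth $\psi$, and a power-law spectrum $\mathcal P_{\rm MD}$ of the plateau potential, App. C gives

$$
\boxed{\;\Omega_{\rm GW}=\frac{25}{48}\left(\frac{k_{\rm eva}}k\right)^2\int du\,dv\;\mathcal K\,\mathcal P_{\rm MD}(uk)\,\mathcal P_{\rm MD}(vk)\left[1+O\!\left(\frac{k_{\rm eva}}k\right)\right].\;} \tag{22}
$$

The mass function has dropped out. For a scale-invariant adiabatic seed, $\mathcal P_{\rm MD}=\frac9{25}\mathcal A_{\mathcal R}$, and the integral of $\mathcal K$ is $16k_{\rm UV}/(15k)$ when $k\ll k_{\rm UV}$. Then

$$
\Omega_{\rm GW}\simeq\frac9{125}\,\mathcal A_{\mathcal R}^2\,\frac{k_{\rm eva}^2k_{\rm UV}}{k^3},\qquad k_{\rm eva}\ll k\ll k_{\rm UV}. \tag{23}
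$$

The surviving signal is the free tensor wave launched at horizon entry. That wave is known from pure matter domination [20, 21]. Ref. [8] finds the same kernel for a constant decay rate, using a one-fluid source and a piecewise background. The new statement is that this wave is the complete leading answer for PBHs.

For the sharp cutoff, Ref. [8] finds that $kI/\mathcal H$ has amplitude $2.23\,(2k/k_{\rm eva})^{1/3}$ per unit $\Phi_{\rm MD}^2$. Ours is $\frac54k_{\rm eva}/k$. The ratio of the two spectra is $5.05\,(k/k_{\rm eva})^{8/3}$, or about $10^6$ at $k=100\,k_{\rm eva}$.

## 5 Conclusion

For a smooth mass function, the end of PBH domination produces no sound at leading order in $k_{\rm eva}/k$. The sound that remains was launched at horizon entry. This replaces $\mathcal S_\Phi\propto k^{-4/3}$ by Eq. (16), removes the growth of the Poltergeist signal with the PBH abundance, and makes the high-frequency SIGW spectrum that of a decaying particle.

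These results have four limits.

- **Constants.** Eqs. (16), (20) and (22) have explicit coefficients. We have not evaluated the constants in Eqs. (13) and (21), or the size of the corrections for $k$ close to $k_{\rm eva}$. They are larger for narrower mass functions. We have not redrawn the sensitivity contours.
- **Smoothness.** A real edge or kink in $\psi$ adds its own power law, in proportion to its weight.
- **One PBH fluid.** As in Ref. [8], the mass function is the same everywhere and is not changed by mergers. Its fluctuations from place to place, including those due to the finite number of PBHs, are additional sources that our bounds do not cover.
- **Linear scalar evolution.** Beyond the nonlinear scale, our formulas bound only the linear extrapolation used in Ref. [8]. Collapsing halos emit further GWs [22, 23]. The equivalence (6) does extend to this regime. Simulations of decaying particles therefore apply to the critical-collapse PBH fluid once the rate distribution (7) is used.

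## Appendix A: Background estimates

Call a function *regular* if it and each of its derivatives with respect to $\ln a$ are bounded, uniformly in $r_0$.

Let $\tilde\psi$ be the mass fraction per $\ln\tau$. Eq. (2) gives

$$
-t\,\partial_tf=\frac13\int_0^1ds\,(1-s)^{-2/3}\,\tilde\psi(t/s).
$$

Further derivatives $t\partial_t$ act only on $\tilde\psi$. Eq. (3) then implies, for $n\ge1$,

$$
|(t\partial_t)^nf|\lesssim\min(t/\tau_*,\tau_*/t). \tag{A1}
$$

The equation of state lies between $0$ and $1/3$, so $\frac12\le Ht\le\frac23$ and $a/t^{2/3}$ is non-increasing. Using $\lambda_0>0$, we find

$$
r\ge am_0\,t^{-2/3}\int_0^tds\,s^{2/3}|\partial_sf|\gtrsim am_0\min\!\left[t/\tau_*,(\tau_*/t)^{2/3}\right]. \tag{A2}
$$

The quantities $g_n=am_0(t\partial_t)^nf/r$ are therefore bounded for $n\ge1$. They satisfy the closed relations

$$
g=-\frac{g_1}{Ht},\qquad \dot g_n=(1-g)g_n+\frac{g_{n+1}}{Ht},
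$$

$$
(Ht)^{\displaystyle\cdot}=1-\left(2-\tfrac12\Omega\right)Ht,\qquad \dot\Omega=(1-\Omega)(\Omega-g).
$$

It follows that $\Omega$, $g$, $f$ and $r_0/r$ are regular. So are

$$
\Omega\,\frac{a_{\rm eq}}a=f(1-\Omega)\frac{r_0}r,\qquad g\,\frac{a_{\rm eq}}a=-\dot f\,\frac{r_0}r. \tag{A3}
$$

We also have $\dot x=(1-\frac12\Omega)x$. Hence $x^2$ is integrable in $\ln a$ at early times, and $1/x$ is integrable at late times.

Next, the equation for $\Omega$ gives

$$
J\equiv\int\Omega(1-\Omega)\,d\ln a\le\int\frac{dr}{am+r}\le\ln2+\ln\frac{r_\infty}{r(t_{1/2})}\lesssim1, \tag{A4}
$$

where $f(t_{1/2})=1/2$. The last step uses the monotonicity of $a/t^{2/3}$ and Eq. (A1).

Finally, let the subscript $k$ denote horizon entry, $x=1$. Since $am+r\le am_0+r_0$, we have $a_k^2\le m_0^2/\omega^4+2r_0/\omega^2$. Also $t_k\le a_k/\omega$. Therefore

$$
r_k-r_0\lesssim\frac{a_km_0t_k}{\tau_*}\le\frac{m_0}{\omega^3\tau_*}\left(\frac{m_0^2}{\omega^2}+2r_0\right).
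$$

The Friedmann equation with $H\ge1/(2t)$ gives $a\lesssim(m_0t^2)^{1/3}+r_\infty^{1/4}t^{1/2}$. Inserting this into $r_\infty(1-e^{-N})=m_0\int a|\partial_tf|dt$ shows that $m_0/\tau_*\lesssim k_{\rm eva}^3$ for $N\ge1$. Thus, for $k\ge k_{\rm eva}$,

$$
\frac{r_k}{r_\infty}\lesssim e^{-N}+\left(\frac{k_{\rm eva}}k\right)^5,\qquad \min\!\left(1,\frac{a_k}{a_{\rm eq}}\right)\lesssim\min\!\left(1,\frac{k_{\rm eq}}k\right). \tag{A5}
$$

## Appendix B: Evolution of the scalar modes

### B.1 Outside the horizon

Let $\Delta=D-\delta_r$. Eqs. (8) and (9) give

$$
\begin{aligned}
\dot\delta&=\Omega(1-\Omega)\Delta-(2-\tfrac12\Omega)\delta-x^2\left[(4-\Omega)\varepsilon+(1-\Omega)\vartheta\right],\\
\dot\Delta&=\tfrac12\delta-g\Delta+x^2(\varepsilon+\vartheta),\\
\dot\vartheta&=\delta-\Omega\Delta-(1-\tfrac12\Omega+g)\vartheta.
\end{aligned}\tag{B1}
$$

The combination $\hat\vartheta=(1-\Omega)\vartheta$ obeys

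$$
\dot{\hat\vartheta}=(1-\Omega)\delta-\Omega(1-\Omega)\Delta-(1+\tfrac12\Omega)\hat\vartheta.
$$

Together with $\dot\varepsilon=\hat\vartheta/2$, this shows that $\Lambda=|\delta|+|\Delta|+\frac12|\hat\vartheta|+|\varepsilon|$ satisfies

$$
\dot\Lambda\le\tfrac32\Omega(1-\Omega)|\Delta|+x^2\left(5|\varepsilon|+2|\vartheta|\right).
$$

The variable $\vartheta$ is damped at a rate of at least $1/2$, so $|\vartheta|$ is at most its initial value plus $2\sup\Lambda$. By Eq. (A4) and Grönwall's inequality, the propagator of $(\delta,\Delta,\vartheta,\varepsilon)$ is uniformly bounded for $x\le1$.

For the adiabatic mode, subtract the constant $\varepsilon=\mathcal R$. The remainder is driven by $O(x^2\mathcal R)$ terms, so

$$
\delta,\ \Delta,\ \vartheta,\ \varepsilon-\mathcal R=O(x^2\mathcal R). \tag{B2}
$$

For the isocurvature mode, all variables are $O(S)$. If $a<a_{\rm eq}$, subtract $\Delta=S$. By Eq. (A3), the remainder is driven by $O(Sa/a_{\rm eq})$ terms and is itself of that size.

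### B.2 Inside the horizon

We use the standard method of removing the slowly varying response order by order [24]. With $y=(D,V)$, Eq. (8) has the form

$$
\dot y=\mathsf My+\mathbf b\,{\rm Re}\,z,\qquad \dot z=(ix-g)z+\mathbf c\cdot y, \tag{B3}
$$

where the coefficients are real and regular. For isocurvature modes with $a_k<a_{\rm eq}$, we take instead $y=(D-S,\,V,\,Sa/a_{\rm eq})$. By Eq. (A3), the system keeps the same form.

Let $Y_k$ be the value of $|y|+|z|$ at $x=1$. Sec. B.1 gives

$$
Y_k\lesssim|\mathcal R|+\min(1,a_k/a_{\rm eq})\,|S|. \tag{B4}
$$

The term $ixz$ does not change $|z|$. There is therefore a fixed exponent $L$ such that $|y|\lesssim Y_kx^L$ and $r\le r_kx^L$ for $x\ge1$.

Now write $z=w+\mathbf T\cdot y$, with $\mathbf T=\sum_{j=1}^nx^{-j}\mathbf T_j$. Then

$$
\begin{aligned}
\dot w&=(ix-g)w-(\mathbf T\cdot\mathbf b)\,{\rm Re}\,w+\mathbf E\cdot y,\\
\mathbf E&=\mathbf c+(ix-g)\mathbf T-\dot{\mathbf T}-\mathbf T\mathsf M-(\mathbf T\cdot\mathbf b)\,{\rm Re}\,\mathbf T.
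\end{aligned}\tag{B5}
$$

The coefficient of $x^{-j}$ in $\mathbf E$ is $i\mathbf T_{j+1}$ plus regular terms built from $\mathbf T_1,\dots,\mathbf T_j$. Choose $\mathbf T_1=i\mathbf c$, and choose the other $\mathbf T_j$ to cancel these coefficients in turn. All $\mathbf T_j$ are then regular, and $\mathbf E=O(x^{-n})$.

Fix $n\ge2L+8$. The variable $W=rw\,e^{-i\omega\eta}$ then obeys $|\dot W|\lesssim x^{-1}(|W|+r_kY_k)$. Since $1/x$ is integrable, $W$ has a limit, and

$$
|W|\lesssim r_kY_k,\qquad |W-W_\infty|\lesssim r_kY_k/x. \tag{B6}
$$

In particular, $w$ is bounded. In the equation for $(D,V)$, the terms containing $\mathbf T$ are integrable. The remaining terms give a growth rate of at most $1$ in the norm $\max(|D|,|V|)$. In the norm $\max(|D|,2|V|)$, they give a rate of at most $\frac12+3\Omega$.

Thus $|y|\lesssim Y_ka/a_k$. After evaporation $\Omega$ falls at least as $1/a$, so $D$ and $V$ grow no faster than $a^{1/2}$. Consequently

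$$
\mathbf T\cdot y=\frac ix\left(\tfrac43V+gD\right)+O\!\left(|y|/x^2\right)\to0,
$$

and $B_k=W_\infty/r_\infty$. Eqs. (B4), (B6) and (A5) prove Eq. (13).

### B.3 The leading term

Take a sequence of adiabatic modes with $k/k_{\rm eva}\to\infty$ and $k/k_{\rm eq}\to0$. Pass to a subsequence along which $r_0/r_k$ converges.

On any compact range of $x>0$, we then have $\Omega\to1$, and $r/r_k$ and $g$ tend to their values for $r=r_0+r_5\eta^5$. Regularity makes the derivatives converge as well, so $\mathbf T$ converges. By Eq. (B2) and the bounded propagator, the solutions converge to the adiabatic mode of the limiting system. That mode solves Eqs. (12) and (14).

For this mode, $W$ equals the right-hand side of Eq. (15) plus $e^{-i\omega\eta}$ times a rational function of $\eta$. Since $W$ has a limit, the rational function tends to zero.

By Eq. (B6), evaluating $W/r_k$ at a fixed $x=X$ instead of at infinity costs $O(\mathcal R/X)$, uniformly along the sequence. Taking the sequence limit first and then $X\to\infty$ proves Eq. (15) with an error $o(r_k\mathcal R)$. Its two terms are in quadrature, so their sum has modulus of order $r_k|\mathcal R|$, and the relative error vanishes. Every convergent subsequence gives the same formula, which proves Eq. (16).

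If $k/k_{\rm eq}$ is held fixed instead, then $g\to0$ and $r_k\to r_0$. The same argument gives the amplitude for stable matter, multiplied by $e^{-N}$.

## Appendix C: The tensor kernel

Set $r_0=0$, choose units with $m_0=r_\infty=k_{\rm eva}=1$, and normalize $\Phi_{\rm MD}=1$. All estimates below are uniform in $q_1,q_2\ge1$. Here $x$ refers to a scalar mode $q$ and is of order $q\eta$.

### C.1 The source for $\eta\le1$

In this range $a\simeq\eta^2/4$, $1-\Omega=O(\eta^3)$ and $r$ is of order $\eta^5$. For $x\le1$, Eqs. (B1) and (B2) show that $\Phi$, $U_m$ and $U_r$ are regular.

For $x\ge1$, App. B gives $|y|\lesssim x^2$ and $|w|\lesssim x^{-5}$. By Eq. (10), the three fields are combinations of $y/x^2$ and $w/x$ with regular coefficients. Their $j$-th logarithmic derivatives are bounded by $|y|/x^2+x^{j-1}|w|$, which is $O(1)$ for $j\le4$.

The Newtonian-gauge Euler equation and momentum constraint read

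$$
\dot U_m=\Phi-(2-\tfrac12\Omega)U_m,\qquad \dot\Phi=-\Phi+\tfrac32\Omega U_m+2(1-\Omega)U_r.
$$

At $\Omega=1$ this system has eigenvalues $0$ and $-5/2$, and the constant solution $(\Phi,U_m)=(1,\frac23)$. The remaining terms are $O(\eta^3)$. Hence

$$
F=\tfrac53+O(\eta^3), \tag{C1}
$$

and the remainder obeys the same bound after up to four logarithmic derivatives.

### C.2 The source for $\eta\ge1$

Now $a$ is of order $\eta$, while $\Omega$, $g$ and $1-r$ are $O(1/\eta)$. App. B gives $|y|\lesssim q^2\eta^{1/2}$ and $|B_q|\lesssim q^{-5}$. Eqs. (B5) and (B6) also give

$$
\left|\partial_\eta^j\left(w-B_qe^{i\omega\eta}\right)\right|\lesssim q^{j-5}/\eta\qquad(j\le4).
$$

Define the free acoustic velocity $U^{\rm ac}={\rm Im}(B_qe^{i\omega\eta})/(4x)$. Its first four $\eta$ derivatives, and $U^{\rm ac}$ itself, are $O(1/\eta)$. The fields $\Phi$, $U_m$ and $U_r-U^{\rm ac}$ are $O(\eta^{-3/2})$, together with their first four $\eta$ derivatives.

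Let $\sigma$ be a smooth step from $0$ at $\eta=1$ to $1$ at $\eta=2$, and split

$$
aF=b+b_{\rm ac},\qquad b_{\rm ac}=2a\sigma\,U_1^{\rm ac}U_2^{\rm ac}. \tag{C2}
$$

For $\eta\ge1$, $b$ and its first four derivatives are then $O(\eta^{-3/2})$.

### C.3 The outgoing wave

Let $\mathcal L=\partial_\eta^2-a''/a$, so that $\mathcal La=0$. Write $aI=b-\mathcal Lb/k^2+\xi$. Eq. (17) becomes

$$
(\mathcal L+k^2)\,\xi=\frac{\mathcal L^2b}{k^2}+k^2b_{\rm ac},\qquad \frac\xi a\to-\frac53\quad\text{as }\eta\to0. \tag{C3}
$$

The terms $b$ and $\mathcal Lb$ vanish at late times, so the outgoing wave is $\xi$. It has three parts.

**The homogeneous part.** The potential $a''/a$ equals $2/\eta^2$ plus an integrable function. The homogeneous solution therefore follows $-\frac53\cdot\frac{\eta^2}4\cdot3j_1(k\eta)/(k\eta)$, with a relative error $O(1/k)$ in amplitude. That amplitude is $5/(4k^2)$.

**The first source.** A source $s(\eta)$ produces a late-time amplitude $k^{-1}|\int\varphi_ks\,d\eta|$. Here $\varphi_k$ is the homogeneous solution that tends to $e^{ik\eta}$, and $\varphi_k=e^{ik\eta}[1+O(1/k\eta)]$. By Eq. (C1), $\mathcal L^2b=O(\eta)$ for $\eta\le1$. For $\eta\ge1$ it is $O(\eta^{-3/2})$. This source therefore contributes $O(k^{-3})$.

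**The second source.** The function $b_{\rm ac}$ is a sum of oscillations with envelope $O[(q_1q_2)^{-6}]\times[1/\eta+O(\eta^{-3/2})]$. Only the sum frequency can resonate with $k$, with detuning $d=k-(q_1+q_2)/\sqrt3$. Since $\max(q_1,q_2)\ge k/2$, this source contributes $O[k^{-5}(1+\ln_+|d|^{-1})]$, where $\ln_+=\max(\ln,0)$.

At late times $kI/\mathcal H\to k\xi$. Adding the three parts gives

$$
\overline{\left(\frac{kI}{\mathcal H}\right)^2}=\frac{25}{32k^2}\left[1+O(k^{-1})+O\!\left(k^{-3}\ln_+|d|^{-1}\right)\right]^2. \tag{C4}
$$

The logarithm is square integrable across the resonance. Substituting Eq. (C4) into Eq. (18) proves Eq. (22).
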